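# Convergence and slow relaxation in the continuous time Penna model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the time dependent problem for the asexual Penna model in continuous time, with Poisson mutations and any threshold $T$. We prove that the total population converges for every initial condition. We also prove that every solution of the equations of de Almeida and Thomas approaches one explicit stationary profile, fixed by the initial maximum life span. For generic initial genomes the total population relaxes as $t^{-2/3}$, and we obtain the amplitude exactly. It depends on the initial population only through an integer, which also fixes the stationary mortality at the oldest ages. The same law governs extinction at the threshold of mutational meltdown.

Keywords: Penna model; biological aging; relaxation

## 1. Introduction

Selection acts weakly on harmful genes that are expressed late in life, so such genes can accumulate and cause senescence. The Penna model [1] is the standard quantitative version of this idea. Each genome lists the ages at which inherited diseases start, the $T$-th disease is lethal, and offspring receive the parental genome with some additional mutations. Reproduction begins at age $R$, and a Verhulst factor limits the population. Stationary solutions of the discrete asexual model were found in [2,3].

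De Almeida and Thomas [4] introduced a continuous version, with birth rate $b$ and Poisson mutations of intensity $p$. They found a family of stationary solutions, one for each maximum life span up to a limit $m_{max}$, and derived their scaling laws. The profiles were computed numerically for $T=1,2$. Coe and Mao [5,6] gave the profile in closed form for $T=1$. For $T>1$ they assumed uniformly distributed non-lethal mutations, kept only the single mutation term, and pointed out that the solution is not unique [5]. They also decomposed perturbations of the discrete steady state into exponentially decaying modes [7].

With a continuum of stationary solutions, one must ask which of them is reached, and how fast. Reference [4] states that an initial maximum life span $m^*$ evolves to $\min(m^*,m_{max})$, but it analyzes only the stationary equations. We know of no proof of convergence and no relaxation law for the continuous model.

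Here we obtain both, for every $T$ and with all multiple mutations included. We first prove the selection rule of [4] for all initial conditions of that model. We then drop the uniformity assumption and treat generic populations with $m^*>m_{max}$. The whole distribution of ages and genomes converges, and in the orthodox description of [4] the total population obeys

$$x(t)-x(\infty)\sim\left[\frac{\pi^2\,p\,D^2}{2\,(p+x(\infty))\,\tau\,t^2}\right]^{1/3}. \tag{1}$$

Here $\tau$ is an explicit generation time, and $T-D$ is the least number of mutations before age $m_{max}$ found among the founders. The limit is the solution of [4] exactly when $D=T$.

The exponent $2/3$ appeared earlier in a different model. Hwang, Krapivsky and Redner [8] let the life expectancy perform a random walk, and found numerically and by a scaling argument that the population approaches its limit from below as $t^{-2/3}$. Roget [9] proved convergence for age and trait structured populations through a principal eigenvalue problem. In the Penna model mutations act in one direction only, and we shall use this fact to sum over generations exactly.

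Section 2 reduces the model to a linear problem, which is solved in section 3. Section 4 gives the stationary solutions and the proof of convergence. Section 5 derives the relaxation law, and section 6 discusses the results.

## 2. From the evolution equations to a linear problem

### 2.1 Genomes and Verhulst deaths

A genome is a list $g=(\ell_1\le\dots\le\ell_T)$ in $(0,L]$, with death age $m=\ell_T$. The string length $L$ is finite but arbitrary. Strings with fewer than $T$ mutations are completed with points at $L$. An offspring genome consists of the first $T$ points obtained by adding to $g$ a Poisson process of intensity $p$. We call this transition kernel $Q$.

For a measure $\beta$ on genomes, $\beta WQ$ means that $\beta$ is multiplied by a function $W(m)$ and then mutated. The norm $\|\cdot\|$ is total variation, and $c,C$ denote positive constants that may change from line to line.

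The population is a finite measure $X_t(da,dg)$ on ages $a<m$ and genomes, with total mass $x(t)$. Individuals older than $R>0$ give birth at rate $b$. They die on reaching age $m$, or earlier at rate $V(x(t))$. The two descriptions of [4] are $V(x)=x$ (orthodox) and $V(x)=-\ln(1-x)$ (Volterra, with $x(0)<1$).

Let $\mathcal N_t$ be the solution without Verhulst deaths, and $N(t)$ its mass. Since $V$ affects everyone equally, the usual substitution [8,9] gives

$$\frac{X_t}{x(t)}=\frac{\mathcal N_t}{N(t)},\qquad x(t)=N(t)\exp\Big(-\int_0^tV(x(t'))\,dt'\Big). \tag{2}$$

### 2.2 Lineages

Let $\nu(dr,dg)$ be the finite measure of birth times $r\le L$ and genomes of the children of the initial population, in the linear problem. A lineage consists of genomes $g_0,\dots,g_n$, with death ages $m_i$, and of parental ages $a_0,\dots,a_{n-1}$. Its weight and its final birth time are

$$\nu(dr,dg_0)\prod_{i<n}b\,\mathbf 1_{\{R<a_i<m_i\}}\,da_i\,Q(g_i,dg_{i+1}),\qquad t=r+\sum_{i<n}a_i. \tag{3}$$

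For a function $F$ of the lineage and $t>L$, let $\langle F\rangle_t$ be the sum of $F$ over lineages per unit of final birth time, viewed as a measure in $g_n$. It is computed by fixing $a_{n-1}$ through Eq. (3) instead of integrating over it. For the functions used below it is continuous in $t>2L$.

The birth rate is $B(t)=\langle1\rangle_t$, and for $t>2L$

$$\mathcal N_t(da,dg)=\mathbf 1_{\{a<m\}}B(t-a,dg)\,da,\qquad B(t)=\Big(b\int_R^L\mathbf 1_{\{a<m\}}B(t-a)\,da\Big)Q. \tag{4}$$

### 2.3 The maximum life span

Define

$$W_s(m)=b\int_R^m e^{-sa}\,da,\qquad K_s(m)=e^{-pm}W_s(m), \tag{5}$$

both being zero for $m\le R$. Thus $K_s(m)$ counts the unmutated offspring of an individual exposed to a death rate $s$. For $m>R$,

$$\partial_mK_s=b\,e^{-(p+s)m}\Big[1-p\int_0^{m-R}e^{sa}\,da\Big].$$

The bracket decreases in both $m$ and $s$. For $s\ge0$ the function $K_s$ therefore has a single maximum, whose height decreases with $s$.

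We assume $b\ge pe^{1+pR}$, which is the condition $\max K_0\ge1$. Equality is the threshold of mutational meltdown. There is then a unique $\lambda\ge0$ with $\max K_\lambda=1$. The maximum is at the life span $\mu=m_{max}$ of [4]:

$$\mu=R+\frac1\lambda\ln\frac{p+\lambda}{p},\qquad b\,e^{-(p+\lambda)\mu}=p, \tag{6}$$

with $\mu=R+1/p$ if $\lambda=0$. Expansion about this point gives

$$1-K_{\lambda+\sigma}(\mu+z)=\gamma z^2+\tau\sigma+O(|z|^3+|z\sigma|+|\sigma|^2), \tag{7}$$

$$\gamma=\tfrac12\,p\,(p+\lambda),\qquad \tau=b\,e^{-p\mu}\int_R^\mu a\,e^{-\lambda a}\,da.$$

Let $m^*>R$ be the essential supremum of the initial death ages. Put $\bar m=\min(m^*,\mu)$ and define $\Lambda\le\lambda$ by $K_\Lambda(\bar m)=1$. The formula for $\partial_mK_s$ shows that $K_\Lambda\le1$ on $[0,m^*]$, with equality only at $\bar m$.

## 3. The mutation operator and the sum over generations

### 3.1 Uniform populations

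We call a population *uniform* if, given age and death age, its first $T-1$ mutations are independent and uniformly distributed on $(0,m)$. Its genome distribution then has the form $p^T\,d\ell_1\cdots d\ell_{T-1}\,u(dm)$.

Suppose that $j$ of the $T$ mutations of an offspring with death age $m$ are fresh. Its parent carried the other $T-j$, together with $j$ mutations beyond $m$. Summing over the choices shows that $Q$ preserves uniformity and acts as

$$u\mapsto e^{-pm}\sum_{j=0}^T\binom Tj(pI)^ju,\qquad Iu(m)=\int_{m'>m}u(dm'). \tag{8}$$

Written for the death age distribution $m^{T-1}u$, this is the Poisson birth matrix of [4]. The equations of [4] thus describe exactly the uniform populations. The multiple disease equation of [5] keeps the terms $j\le1$.

### 3.2 The descendants of an arbitrary genome

Fix a founder $g$. Let $W$ be any continuous complex function such that $K=e^{-pm}W$ satisfies $|K|<1$ on $[0,\ell_T]$. We shall compute $\beta^g=\sum_{n\ge0}\delta_g(WQ)^n$. The basic function is

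$$\psi=\frac1{1-K},\qquad \operatorname{Re}\psi\ge\tfrac12. \tag{9}$$

Suppose first that $|W|<1$, so that the series converges. Call a mutation *new* if the founder lacks it, and let $k=k(y)$ be the number of $\ell_i>y$. A descendant has death age greater than $y$ exactly when it has fewer than $k$ new mutations up to $y$.

Consider a lineage whose last member has death age at least $y$. Its new mutations can be moved inside $(0,y)$, each keeping its generation, without changing the Poisson density or any death age in the lineage. Hence the following densities do not depend on the ordered positions $\xi_1,\xi_2,\dots$ of these mutations:

1. $Z_i(y)$, for $0\le i<k$, is the density in $\beta^gW$ of descendants with exactly $i$ new mutations up to $y$, relative to $p^i\,d\xi_1\cdots d\xi_i$.
2. $u(y)$ is the density in $\beta^g$ of descendants whose $k$-th new mutation is at $y$, relative to $p^k\,d\xi_1\cdots d\xi_{k-1}\,dy$. We put $Z_k=Wu$.

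Classifying descendants by the position of their next new mutation gives $-Z_i'=pZ_{i+1}$. Choosing which new mutations were inherited from the parent gives $u=e^{-py}\sum_{i\le k}\binom kiZ_i$. Between founder points we therefore have

$$-Z_i'=pZ_{i+1}\quad(i<k),\qquad w=\sum_{i<k}\binom kiZ_i,\qquad Z_k=(\psi-1)w,\qquad u=e^{-py}\psi w. \tag{10}$$

These equations are integrated downwards from $\ell_T$. The founder's own genome has weight $\sum_nK(\ell_T)^n=\psi(\ell_T)$. Just below $\ell_T$ we thus have $k=1$ and $Z_0=W(\ell_T)\psi(\ell_T)$.

At any other founder point $\ell$, let $k$ be the value just above it. Descendants with exactly $k$ new mutations before $\ell$ have death age $\ell$. The same balance gives their density as $e^{-p\ell}\psi(\ell)w(\ell+)$, relative to $p^k\,d\xi_1\cdots d\xi_k$. On crossing $\ell$, the components $Z_0,\dots,Z_{k-1}$ are continuous, and a further component starts with the value $Z_k=(\psi(\ell)-1)\,w(\ell+)$. Coincident founder points are crossed one after another.

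To remove the restriction $|W|<1$, replace $W$ by $\rho W$. The solution of these linear equations is analytic and bounded on a disc $|\rho|\le\rho_0$ with $\rho_0>1$, and it equals the series for small $\rho$. By Cauchy's estimates the series converges geometrically to this solution at $\rho=1$. The convergence is uniform over founders with a common bound $\max|K|<1$.

### 3.3 Extraction of the singular factor

The function $\psi$ is large where $K$ is close to one. All the resulting growth is contained in the product

$$\Theta(y)=\prod_{i:\ \ell_i>y}\psi(\ell_i)\exp\Big(p\int_y^{\ell_i}\psi\Big). \tag{11}$$

To see this, use the vector $\mathbf w=(w,Z_0,\dots,Z_{k-2})$. Equation (10) gives

$$-w'=kp(\psi-1)w+p\sum_{i\le k-2}\binom kiZ_{i+1},\qquad Z_{k-1}=\frac1k\Big[w-\sum_{i\le k-2}\binom kiZ_i\Big].$$

Hence $-\mathbf w'=(kp\psi\,\Pi+A_k)\mathbf w$, where $\Pi$ projects on the first coordinate vector $\mathbf e_1$ and the constant matrix $A_k$ depends only on $k$ and $p$.

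Put $\mathbf v=\mathbf w/\Theta$. On an interval $(y,y_1)$ free of founder points, variation of constants gives

$$\mathbf v(y)=E(y,y_1)\mathbf v(y_1)+\int_y^{y_1}E(y,y')A_k\mathbf v(y')\,dy',\qquad E(y,y')=\Pi+e^{-kp\int_y^{y'}\psi}(1-\Pi). \tag{12}$$

By Eq. (9), $E$ has norm at most one. At a founder point, $\mathbf v$ is multiplied by a matrix whose entries are affine in $1/\psi=1-K$, and hence bounded. The starting value is $W(\ell_T)$. Gronwall's inequality now yields

$$u(y)=e^{-py}\psi(y)\Theta(y)v_1(y),\qquad |\mathbf v|\le C(T,p,L). \tag{13}$$

Similarly, the class with death age $\ell_i$ has weight equal to a bounded factor times the value of $\Theta$ just after crossing $\ell_i$. These bounds hold for all founders, however close $|K|$ is to one.

When $W\ge0$ all the $Z_i$ are nonnegative. Then $-v_1'\ge-kpv_1$ between founder points, and $v_1(\ell-)\ge K(\ell)v_1(\ell+)$ at each of them. Consequently

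$$v_1(y)\ge e^{-TpL}\prod_{i:\ \ell_i>y}K(\ell_i). \tag{14}$$

## 4. Stationary solutions and convergence

### 4.1 The stationary profile

In this subsection $\psi=1/(1-K_\Lambda)$, so that $\int_0^{\bar m}\psi=\infty$. A stationary profile with death rate $\Lambda$ has the form

$$\mathbf 1_{\{a<m\}}\,e^{-\Lambda a}\,da\,\beta(dg),\qquad \beta=\beta W_\Lambda Q. \tag{15}$$

For $1\le k\le T$, let $\mathbf f^{(k)}$ be the bounded solution on $(0,\bar m)$ of

$$\mathbf f^{(k)}(y)=\mathbf e_1+\int_y^{\bar m}E(y,y')A_k\mathbf f^{(k)}(y')\,dy'. \tag{16}$$

It is unique and is given by iteration, the $n$-th term being bounded by $(\|A_k\|\bar m)^n/n!$. Define

$$n_k(m)=m^{k-1}e^{-pm}\,\psi(m)\exp\Big(-kp\int_0^m\psi\Big)f_1^{(k)}(m),\qquad 0<m<\bar m. \tag{17}$$

For $k=1$ this is proportional to $\psi\exp(-p\int_0^m\psi)$, the form found in [5].

Let $\beta$ be a uniform probability measure that solves Eq. (15) and has death ages at most $m^*$. Put $Z_i=(pI)^{T-i}(W_\Lambda u)$ and form $w$ as in Eq. (10), with $k=T$. Equation (8) becomes $(1-K_\Lambda)\,u(dm)=e^{-pm}w\,dm$.

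The function $w$ is nonincreasing and $\psi$ is not integrable, so finite mass forces $w(\bar m-)=0$. Thus $u$ has no mass at or above $\bar m$. Below $\bar m$, Eq. (10) holds. Moreover $w>0$ there, because $0\le Z_i\le w$ for $i<T$ and a nonzero solution of a linear system cannot vanish.

Monotonicity gives $Z_i\le p(\bar m-y)w$ for $i\le T-2$, and Eq. (10) gives $-w'/w=Tp\psi+O(1)$. Therefore $\exp(Tp\int_0^y\psi)\,\mathbf w(y)$ tends to a positive multiple of $\mathbf e_1$ as $y\to\bar m$. This vector obeys Eq. (12), and letting $y_1\to\bar m$ shows that it is a multiple of $\mathbf f^{(T)}$.

*There is thus at most one such $\beta$, and its death age density is proportional to $n_T$.* Its existence will follow from section 4.3.

For a death age density $n_k$, the genetic mortality is $q(a)=n_k(a)/\int_a^{\bar m}n_k$. The factor $m^{k-1}e^{-pm}f_1^{(k)}$ has a positive limit at $\bar m$, and the remaining factor in Eq. (17) is an exact derivative. Hence $q(a)\sim kp\,\psi(a)$. When $\bar m=\mu$, Eq. (7) turns this into

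$$q(a)\sim\frac{2k}{(p+\lambda)(\mu-a)^2},\qquad a\to\mu. \tag{18}$$

### 4.2 A ratio limit for the birth rate

We now take an arbitrary initial population and show that $e^{-\Lambda t}B(t)$ varies slowly. The strategy is that of the ratio limit theorem of Kingman and Orey [10]: a quantity that decays more slowly than any exponential is insensitive to exponentially rare paths.

First we need a lower bound. For any $\Lambda'<\Lambda$, the measure $\nu$ gives positive mass to death ages so close to $\bar m$ that $K_{\Lambda'}(m)>1$. The unmutated descendants of such an individual obey the renewal equation with kernel $be^{-pm}\mathbf 1_{[R,m]}$. By the renewal theorem [11], their birth rate is asymptotic to $Ce^{st}$, where $K_s(m)=1$ and so $s>\Lambda'$. Fatou's lemma gives $e^{-\Lambda't}\|B(t)\|\to\infty$. Hence $e^{-\Lambda t}\|B(t)\|\ge e^{-o(t)}$.

Next, let $\zeta(a,m)$ be continuous, and suppose that $W(m)=b\int_R^me^{\zeta}da$ (zero for $m\le R$) satisfies $e^{-pm}W<1$ on $[0,m^*]$. Bound the last factor in a lineage by its maximum, and sum the others using section 3.2. This gives

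$$\sup_{t>L}\Big\|\Big\langle\exp\sum_{i<n}\zeta(a_i,m_i)\Big\rangle_t\Big\|<\infty. \tag{19}$$

Define

$$\varphi=(a-R)(m-a),\qquad \omega=\partial_a\varphi-\Lambda\varphi,$$

and let $\Phi$ and $\Omega$ be their sums over the pairs $(a_i,m_i)$ of a lineage. We apply Eq. (19) twice.

*i)* Take $\zeta=-\Lambda a-\varphi+2c_0a$. The condition on $W$ holds for $c_0=0$, since $\varphi>0$ on $(R,m)$. By compactness it holds for some $c_0>0$. Lineages with $\Phi<c_0t$ therefore contribute $O(e^{-c_0t})$ to $e^{-\Lambda t}B(t)$.

*ii)* Fix $\eta>0$ and take $\zeta=-\Lambda a\pm\theta\omega-\theta\eta a/2$. Since $\int_R^me^{-\Lambda a}\omega\,da=0$, we have $e^{-pm}W\le(1+C\theta^2)e^{-\theta\eta R/2}<1$ for small $\theta>0$. Lineages with $|\Omega|>\eta t$ therefore contribute $O(e^{-\theta\eta t/2})$.

Now set $U(t)=e^{-\Lambda t}\langle\Phi/(1+\Phi)\rangle_t$. Write $\Phi/(1+\Phi)=\sum_i\varphi_i/(1+\Phi)$, pair $U$ with the derivative of a test function of $t$, and integrate the $i$-th term by parts in $a_i$. There are no boundary terms, because $\varphi$ vanishes at $R$ and at $m$. The result is

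$$\dot U(t)=e^{-\Lambda t}\Big\langle\frac{\Omega}{1+\Phi}-\frac{\sum_i\varphi_i\,\partial_a\varphi_i}{(1+\Phi)^2}\Big\rangle_t. \tag{20}$$

The expression in brackets is at most $(|\Omega|+L)/(1+\Phi)$ in modulus. This is always $O(t)$, since $n\le t/R$. Outside the exceptional sets *i)* and *ii)* it is at most $\eta/c_0+O(1/t)$.

By the lower bound, the exceptional sets are negligible. Since $\eta$ is arbitrary, both $\|U-e^{-\Lambda t}B\|$ and $\|\dot U\|$ are $o(\|U\|)$. It follows that

$$\sup_{0\le a\le L}\big\|B(t-a)-e^{-\Lambda a}B(t)\big\|=o(\|B(t)\|). \tag{21}$$

### 4.3 Convergence

Put $\tilde N(t)=e^{\Lambda t}\int U(t,dg)\int_0^me^{-\Lambda a}da$. Equations (4) and (21), together with $\|B\|\le bN$, give $\tilde N/N\to1$ and $d\ln\tilde N/dt\to\Lambda$. By Eq. (2), the function $\tilde x=x\tilde N/N$ satisfies

$$\frac{d\ln\tilde x}{dt}=\Lambda+o(1)-V\big(\tilde x\,(1+o(1))\big).$$

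As $V$ increases continuously from $0$ to $\infty$, this forces $V(x(t))\to\max(\Lambda,0)$.

The same equations show that $P_t=B(t)/\|B(t)\|$ satisfies $\|P_t-P_tW_\Lambda Q\|\to0$. The genomes lie in a compact set, and $Q$ preserves continuous functions. Hence $P_t$ has weak limit points, and all of them solve Eq. (15). If the initial population is uniform, so are these limits, and section 4.1 identifies them.

In that case the convergence also holds in norm. Up to $o(1)$, the measure $(1-K_\Lambda)P_t$ is given by the terms $j\ge1$ of Eq. (8). Their densities converge boundedly and pointwise, because the limiting death age has no atoms. So $P_t$ converges in norm outside any neighbourhood of $m=\bar m$. The limiting mass of that neighbourhood can be made arbitrarily small. We have proved the following.

*For every initial population with $m^*>R$, and in both descriptions, $V(x(t))\to\max(\Lambda,0)$. If the population is uniform, then $X_t/x(t)$ converges in total variation to the uniform profile whose density in $(a,m)$ is proportional to $e^{-\Lambda a}n_T(m)$ on $0<a<m<\min(m^*,m_{max})$.*

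## 5. Relaxation and scaling

We now take $m^*>\mu$, so that $\bar m=\mu$ and $\Lambda=\lambda$, and we do not assume uniformity. Let $L_i$ be the essential supremum of $\ell_i$ in the initial population, with $L_0=0$. We exclude only the coincidence that some $L_i$ equals $\mu$. There is then a unique integer $1\le D\le T$ with

$$L_{T-D}<\mu<L_{T-D+1}. \tag{22}$$

Choose $y_0$ with $\max(R,L_{T-D})<y_0<\mu$. Under $\nu$, almost all genomes have $\ell_{T-D}\le y_0$, and a positive mass of them have $\ell_{T-D+1}>\mu$.

For $s=\lambda+\sigma$ with $\operatorname{Re}\sigma>0$ we have $|K_s|\le e^{-R\operatorname{Re}\sigma}$, so section 3 applies with $W=W_s$. The Laplace transform of the births is $\beta_s=\int e^{-sr}\beta^g_s\,\nu(dr,dg)$.

### 5.1 The singularity of the Laplace transform

The singularity is governed by $\Psi(s)=\int_0^L\psi_s(y)\,dy$. Rescale $z=\sqrt\sigma\,z'$ in Eq. (7) and apply the implicit function theorem. The function $1-K_s$ has two zeros

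$$y_\pm=\mu\pm i\sqrt{\tau\sigma/\gamma}+O(\sigma),$$

analytic in $\sqrt\sigma$. By Rouché's theorem they are its only zeros in a small fixed disc around $\mu$.

For small $\sigma>0$, move the path of integration to the upper half of the boundary of this disc. The new integral is analytic at $\sigma=0$. The residue at $y_+$ adds $2\pi i/(2i\sqrt{\gamma\tau\sigma}+O(\sigma))$, with a denominator analytic in $\sqrt\sigma$. Therefore

$$p\,\Psi(s)=\frac2{\sqrt{t_0\sigma}}+H(\sqrt\sigma),\qquad t_0=\frac{2(p+\lambda)\tau}{\pi^2p}, \tag{23}$$

where $H$ is analytic near zero and $H(0)$ is real. By continuation this holds for all small $\sigma$ with $\operatorname{Re}\sigma>0$.

In the sector $|\arg\sigma|\le\pi/4$, the two leading terms of Eq. (7) cannot cancel. Together with Eq. (9) this gives, for small $\sigma$ and all $y\in[0,L]$,

$$\frac{c}{(y-\mu)^2+|\sigma|}\le\operatorname{Re}\psi_s(y)\le|\psi_s(y)|\le\frac{C}{(y-\mu)^2+|\sigma|}. \tag{24}$$

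We next divide Eq. (11) by $e^{Dp\Psi}$:

$$e^{-Dp\Psi}\,\Theta(y)=\Theta_0(y)\exp\Big(-Dp\int_0^y\psi_s\Big)\prod_{i>T-D}\chi_i. \tag{25}$$

Here $\Theta_0$ collects the factors with $i\le T-D$. It is bounded, because $|K_s|\le K_\lambda(y_0)<1$ on $[0,y_0]$. If $\ell_i\le y$, then $\chi_i=\exp(-p\int_y^L\psi_s)$, which has modulus at most one. If $\ell_i>y$, then $\chi_i=\chi(\ell_i)$, where

$$\chi(\ell)=\psi_s(\ell)\exp\Big(-p\int_\ell^L\psi_s\Big).$$

For $0<\operatorname{Re}\sigma\le1$ we have $|\psi_s|\le C/\operatorname{Re}\sigma$. Equations (13) and (25) then give the crude bound

$$\|\beta_s\|\le C\,(\operatorname{Re}\sigma)^{-D-1}\,\big|e^{Dp\Psi(s)}\big|. \tag{26}$$

In the sector we need the exact limit, which follows from three observations.

*i)* The function $\chi$ is uniformly bounded. Indeed, suppose that $\rho=|\psi_s(\ell)|^{-1/2}$ is small. By Eq. (24), $\ell+\rho<L$ and $\operatorname{Re}\psi_s\ge c\rho^{-2}$ on $[\ell,\ell+\rho]$. Hence $|\chi(\ell)|\le\rho^{-2}e^{-c/\rho}$. As $\sigma\to0$, this estimate and Eq. (24) show that $\chi(\ell)\to0$ for $\ell\le\mu$. For $\ell>\mu$ the limit is positive.

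*ii)* Since $|\psi_s|\le C\operatorname{Re}\psi_s$, we can integrate the bound given by Eqs. (13) and (25). The part of $e^{-Dp\Psi}\beta_s^g$ with death ages above $y$, founder points included, has norm at most $C\exp(-Dp\int_0^y\operatorname{Re}\psi_s)$. For $y=0$ this is a bound uniform in $g$. For $y=\mu-\delta$ it tends to zero when first $\sigma\to0$ and then $\delta\to0$.

*iii)* The kernel $E(y,y')$ converges boundedly for each $y<y'$, and its limit is $\Pi$ when $y\le\mu\le y'$. The matrices at the founder points also converge. Iterating Eq. (12) shows that $\mathbf v$ converges pointwise. On $[0,\mu-\delta]$, all other factors in Eqs. (13) and (25) converge boundedly.

Thus $e^{-Dp\Psi}\beta^g_s$ converges in norm for each $g$. Dominated convergence over $\nu$ gives

$$e^{-Dp\Psi(s)}\beta_s\to\beta_*\qquad\text{as }\sigma\to0,\ |\arg\sigma|\le\pi/4. \tag{27}$$

Taking $s$ real shows that $\beta_*\ge0$. The difference $\beta_s-\beta_sW_sQ$ is the transform of $\nu$, which is bounded. Hence $\beta_*=\beta_*W_\lambda Q$.

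To identify $\beta_*$, note that founders with $\ell_{T-D+1}\le\mu$ contribute nothing, since one factor $\chi_i$ tends to zero. For the others, $k=D$ on $(y_0,\ell_{T-D+1})$. For $y_0<y<\mu$, the terms of Eq. (12) coming from beyond $\mu$ tend to a constant multiple of $\mathbf e_1$. The limit of $\mathbf v$ is therefore a multiple of $\mathbf f^{(D)}$, and this multiple is positive by Eq. (14).

It follows that $\beta_*$ is nonzero and is carried by $m<\mu$. Its death age density on $(y_0,\mu)$ is proportional to $n_D$. When $D=T$ the argument applies on all of $(0,\mu)$, every relevant mutation is new, and $\beta_*$ is uniform.

### 5.2 The relaxation law

Lineages with $n\le2$ end before time $3L$, and $|W_s|\le C/(1+|s|)$ for $\operatorname{Re}s\ge0$. For $t>3L$ and $j=0,1$ we thus have the absolutely convergent inversion formula

$$\Big(\frac d{dt}-\lambda\Big)^jB(t)=\frac1{2\pi i}\int_{\operatorname{Re}\sigma=\epsilon}\sigma^je^{st}\,\beta_s(W_sQ)^3\,ds. \tag{28}$$

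We take the line through the saddle point:

$$\epsilon=\epsilon(t)=\Big(\frac{D^2}{t_0t^2}\Big)^{1/3},\qquad h=\epsilon t,\qquad\sigma=\epsilon(1+i\theta).$$

The exponent supplied by Eq. (23) is then

$$\sigma t+\frac{2D}{\sqrt{t_0\sigma}}=h\big[1+i\theta+2(1+i\theta)^{-1/2}\big]=h\big[3-\tfrac34\theta^2+O(\theta^3)\big].$$

Its real part is at most $h[1+2(1+\theta^2)^{-1/4}]$. We fix a small $\delta$ and split the line into three parts.

*i)* For $|\theta|\le1$ the real part is at most $h(3-c\theta^2)$. By Eq. (27) and the stationarity of $\beta_*$, the measure $e^{-Dp\Psi}\beta_s(W_sQ)^3$ tends to $\beta_*$ uniformly in $\theta$. After rescaling $\theta$ by $h^{-1/2}$, dominated convergence gives the contribution

$$e^{DH(0)}\,\frac{\epsilon^{j+1}}{\sqrt{3\pi h}}\,e^{\lambda t+3h}\,(\beta_*+o(1)).$$

*ii)* For $|\theta|>1$ and $|\sigma|\le\delta$, Eq. (26) bounds the contribution by $C\epsilon^{-D-1}e^{\lambda t+(1+2^{3/4})h}$. This is negligible, since $1+2^{3/4}<3$ and $h\propto t^{1/3}$.

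*iii)* For $|\sigma|>\delta$ and large $t$ we have $|K_s|\le1-c$. This follows from the strict triangle inequality in Eq. (5), compactness, and the decay of $W_s$. Then $\beta_s$ is bounded and the contribution is $O(e^{\lambda t+h})$, which is again negligible.

We conclude that, with the same constant $C$ for $j=0$ and $j=1$,

$$\Big(\frac d{dt}-\lambda\Big)^jB(t)=C\,\epsilon(t)^j\,t^{-5/6}\exp\Big[\lambda t+3\Big(\frac{D^2t}{t_0}\Big)^{1/3}\Big](\beta_*+o(1)). \tag{29}$$

Inserting this in Eq. (4) shows that $\mathcal N_t/N(t)$ converges in norm, and that $\dot N/N=\lambda+\epsilon(t)(1+o(1))$. Equation (2) becomes

$$\dot x/x=\lambda+\epsilon(t)(1+o(1))-V(x).$$

Fix $0<\eta<1$ and define $x_\pm$ by $V(x_\pm)=\lambda+(1\pm\eta)\epsilon(t)$. Then $\dot x_\pm/x_\pm=O(1/t)=o(\epsilon)$, also when $\lambda=0$. At large times, $\ln(x/x_+)$ decreases at rate at least $\eta\epsilon/2$ whenever it is nonnegative. Since $\int^\infty\epsilon\,dt=\infty$, eventually $x\le x_+$ for all later times. The same argument gives $x\ge x_-$. This proves our main result.

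*Let the initial population satisfy Eq. (22). Then, for every $T$ and in both descriptions,*

$$V(x(t))=\lambda+\Big(\frac{D^2}{t_0\,t^2}\Big)^{1/3}(1+o(1)),\qquad t_0=\frac{2(p+\lambda)\tau}{\pi^2p}. \tag{30}$$

*The distribution $X_t/x(t)$ converges in total variation to a stationary profile with maximum life span $m_{max}$. Its genetic mortality obeys Eq. (18) with $k=D$. It is the uniform profile of section 4 if and only if $D=T$.*

For $D<T$, the last assertion holds because the two profiles have different amplitudes in Eq. (18). With $V(x)=x$, Eq. (30) is Eq. (1).

The case $D=T$ requires only that some positive fraction of the founders have no mutation up to age $m_{max}$. For $L>m_{max}$, such initial conditions form an open and dense set in total variation. They include the mutation-free population and every uniform population with $m^*>m_{max}$.

At the meltdown threshold $b=pe^{1+pR}$ we have $\lambda=0$ and $\tau=R+1/(2p)$. In both descriptions the population then dies out as

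$$x(t)\sim\Big[\frac{\pi^2D^2}{(2R+1/p)\,t^2}\Big]^{1/3}. \tag{31}$$

### 5.3 Scaling

Multiply $p$ and $b$ by $\alpha$, and divide $R$ and all ages, positions and times by $\alpha$. The linear problem is unchanged. By Eq. (2), the normalized population $X_t/x(t)$ therefore scales exactly at all times, in both descriptions. In particular, $t_0/R$ depends only on $pR$ and $bR$.

Using primes for the transformed model, the stationary densities obey

$$x'(a/\alpha,m/\alpha)=\alpha^2\,\frac{x'}{x}\,x(a,m),\qquad V(x')=\alpha V(x).$$

For the orthodox description this is the factor $\alpha^3$ of [4]. For the Volterra description it replaces the integral relation given there by a pointwise one.

## 6. Conclusion and discussion

We have shown that the stationary profiles of the continuous Penna model attract all uniform initial populations, according to the selection rule proposed in [4]. They are given for every $T$ by Eqs. (16) and (17), with multiple mutations treated exactly.

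The approach to the solution with life span $m_{max}$ is algebraic, so the exponential modes of the discrete model [7] do not describe the long time behaviour in the continuum. Near $m_{max}$, the number of unmutated offspring varies only quadratically with the death age. Lineages can therefore pass through many almost neutral genomes, and the sum over these histories produces the essential singularity $\exp(2D/\sqrt{t_0\sigma})$.

Neither $m_{max}$ nor the limiting population depends on $T$, but the excess population at late times is proportional to $D^{2/3}$. Early mutations carried by all founders are never lost, and they lower the effective threshold from $T$ to $D$. The same integer can be read from the relaxation, Eq. (30), and from the mortality of the oldest individuals, Eq. (18).

When $m^*\le m_{max}$, or when some $L_i$ equals $m_{max}$, section 4 still applies, but we have not given a rate or proved convergence of non-uniform profiles. All our results concern the deterministic model. In a finite population the rare long-lived genomes can be lost by chance, and the time over which Eq. (30) remains valid is an open question.
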